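# Stability thresholds for periodic waves of the non-integrable long-wave–short-wave resonance system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the elliptic-function waves of the long-wave–short-wave (LWSW) resonance system with a cubic term, for every elliptic modulus and for perturbations of arbitrary period. For *dnoidal* waves, we prove spectral stability in an explicit parameter region. For *snoidal* waves, previously reported to be unstable, we find an exact critical speed: they are stable above it and modulationally unstable just below it. For the opposite direction of propagation, all dnoidal and *cnoidal* waves have unstable spectrum at arbitrarily high frequencies, and snoidal waves are unstable outside a discrete set of parameter values.

## I. Introduction

A short-wave packet interacts resonantly with a long wave that travels at the packet's group velocity [1]. The envelope $S$ and the long wave $L$ obey

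$$iS_t-S_{xx}+\beta|S|^2S=LS,\qquad L_t=-\sigma(|S|^2)_x. \tag{1}$$

The system is integrable for $\beta=0$ [2]. The cubic term, which arises for example in optics [3], puts it beyond the squared-eigenfunction methods available for the nonlinear Schrödinger equation [4].

Rigorous work on its periodic waves has treated perturbations with the period of the wave [5,6]. Sun, Malomed and Li [7] computed spectra for subharmonic perturbations at selected parameter values. They observed modulational instability (MI) in all three elliptic families, instability bubbles for snoidal waves, and stabilization of dnoidal waves as the speed $|c|$ grows. A truncated Fourier computation cannot exclude very narrow instability bands, and we know of no proof that a nonconstant elliptic wave of (1) with $\beta\sigma\ne0$ is stable for all perturbation periods.

This paper has two aims.

(A) For $\sigma c>0$, we prove stability against all subharmonic and localized perturbations (Theorems 1 and 2). In particular, every snoidal wave with profile $\operatorname{sn}(m(x-ct),k)$ is spectrally stable if

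$$\sigma c>0,\qquad |c|\ge 2m+|\sigma|/\beta. \tag{2}$$

This is the best bound independent of $k$, and we also find the threshold for each $k$. The snoidal computations of [7] all have $\sigma c<0$. The result contradicts the assertion in [6] that all snoidal waves are unstable; Section IV C locates the discrepancy.

(B) For $\sigma c<0$, we prove instability (Theorem 3).

Section II fixes notation. Section III reduces stability to a test on a $5\times5$ matrix. Sections IV and V address (A) and (B), and Section VI concludes.

## II. Elliptic traveling waves

Let $y=m(x-ct)$, with $m>0$ and $\sigma c\neq0$. The waves are [7]

$$S=a_0e^{-i\omega_0t-ic(x-ct)/2}f(y),\qquad L=\frac{\sigma}{c}a_0^2f^2+\text{const},\qquad a_0^2=\frac{Am^2}{\beta-\sigma/c}>0,$$

where $0<k<1$ and:

- dnoidal waves have $f=\operatorname{dn}(y,k)$ and $A=-2$;
- snoidal waves have $f=\operatorname{sn}(y,k)$ and $A=2k^2$;
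- cnoidal waves have $f=\operatorname{cn}(y,k)$ and $A=-2k^2$.

We use the parameters

$$v=\frac{|c|}{m},\qquad g=\frac{\sigma}{\beta c-\sigma},\qquad s=gA.$$

The sign of $s$ is that of $\sigma c$.

The symbols $K,K',E,k'$ have their usual meaning [8]. We write $\langle\cdot\rangle$ for the mean over $[0,K]$, taking Hadamard's finite part at double poles on the endpoints. Set

$$\rho=\operatorname{sn}^2y,\quad X=\langle\rho\rangle,\quad Y=1-X,\quad \mathcal E=E/K=1-k^2X,$$

$$\tau=Y+\mathcal E,\qquad \delta=1-k^2X^2,\qquad \Theta=2Y-\delta=(\mathcal E^2-k'^2)/k^2.$$

Since $\rho(y)+\rho(K-y)\ge1$, we have $X\ge1/2$. Since $\operatorname{dn}y\,\operatorname{dn}(K-y)=k'$, we have $\Theta>0$. Averaging the second derivatives of $\ln\operatorname{sn}$, $\ln\operatorname{cn}$, $\ln\operatorname{dn}$ and $\rho$ gives

$$\langle\operatorname{sn}^{-2}\rangle=k^2X,\quad \langle\operatorname{cn}^{-2}\rangle=-\frac{k^2Y}{k'^2},\quad \langle\operatorname{dn}^{-2}\rangle=\frac{\mathcal E}{k'^2},\quad \langle\operatorname{cn}^2\operatorname{dn}^2\rangle=\frac\tau3. \tag{3}$$

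## III. The linearized problem and a finite-dimensional test

### A. Floquet problem and energy index

After rescaling, and reflecting $y$ if $c<0$, the spectral problem of [7] becomes

$$\lambda U=-L_-V,\qquad \lambda V=L_+U-fZ,\qquad vZ'=\lambda W,\qquad W=Z+2sfU. \tag{4}$$

Here $L_-=-\partial_y^2+f''/f$ and $L_+=L_-+2Af^2$, so that $L_-f=L_+f'=0$. The functions $U,V$ perturb the real and imaginary parts of the envelope, and $W$ perturbs the long wave.

We call the wave *stable* if (4) has no nonzero bounded solution with $\operatorname{Re}\lambda\ne0$. By Floquet's theorem it suffices to consider

$$Z(y+2K)=e^{2i\alpha}Z(y),\qquad (U,V)(y+2K)=\pm e^{2i\alpha}(U,V)(y),\qquad 0\le\alpha<\pi, \tag{5}$$

with the upper sign for dnoidal waves only.

For each $\alpha$, the eigenvalues are the zeros of an entire function, the characteristic determinant of the monodromy matrix. This function is not identically zero. Indeed, for real $\lambda\neq0$, (4) gives $\|Z\|\le2|s|\|U\|$ and

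$$\lambda(\|U\|^2+\|V\|^2)=\operatorname{Re}(2Af^2U-fZ,V),$$

which excludes large $\lambda$. By Hurwitz's theorem, **instability is an open condition** in $\alpha$ and in the parameters. In particular, an unstable wave is unstable to some subharmonic perturbation.

Put $\lambda=i\omega$, $\nu=\omega/v$ and $D=-i\partial_y$. For $s>0$ and $0<\alpha<\pi$, problem (4) is the kernel equation of the Hermitian pencil $Q_\omega=Q_0-\omega B$, where

$$Q_0=(L_+U,U)+(L_-V,V)+\frac{\|Z\|^2}{2s},\qquad B=2\operatorname{Re}(iV,U)+\frac{(D^{-1}W,W)}{2sv}.$$

On $H^1\times H^1\times L^2$ this is a compact perturbation of a coercive form. Its *index* is the number of its negative directions. The next lemma is a version of Krein-signature counting [9,10].

**Lemma 1.** *Let $s>0$ and $f=\operatorname{dn}$ or $\operatorname{sn}$. Suppose that for every $\alpha\in(0,\pi)$ there is $\omega>0$ such that $Q_\omega$ has index at most one. Then the wave is stable.*

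*Proof.* For $f=\operatorname{sn}$, oscillation theory places zero at an edge of the first gap of both $L_\pm$. For $f=\operatorname{dn}$, zero is the bottom of the spectrum of $L_-$ and an edge of the second gap of $L_+$. In both cases $Q_0$ is nondegenerate with index two.

Let $\omega_+$ be the first positive value with index at most one. Then $\ker Q_{\omega_+}$ contains a nonzero vector with $B\le0$, since otherwise the index would be the same slightly below $\omega_+$. On this vector $Q_0=\omega_+B\le0$. Complex conjugation maps $(\omega,\alpha)$ to $(-\omega,\pi-\alpha)$, so there is also an eigenvector with $\omega<0$ and $Q_0\le0$.

An eigenvector with nonreal $\omega$ would have $Q_0=0$. The three vectors would be independent and $Q_0$-orthogonal, so $Q_0\le0$ on a three-dimensional space. This is impossible. The case $\alpha=0$ follows from the openness of instability. ∎

### B. Comparison with the long-wave limit

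One model form will serve for both families. Let $\varphi_2=\operatorname{sn}$, and let $\varphi_1$ be either $\operatorname{cn}\operatorname{dn}$ or $\operatorname{cn}$. For $j=1,2$ set $\mathcal L_j=-\partial_y^2+\varphi_j''/\varphi_j$ and $w_j=\varphi_j^{-2}$. Fix constants $w_3>0$ and $\gamma\ge0$.

For $(U,V,z)$ satisfying (5) with the lower sign, write

$$a=U/\varphi_1,\qquad b=V/\varphi_2,\qquad n=z+a\rho',$$

and define

$$\mathcal Q_\Omega=(\mathcal L_1U,U)+(\mathcal L_2V,V)+\frac{\|z\|^2}{w_3}-2\Omega\operatorname{Re}\int ib\bar a\,\rho'dy-\Omega\gamma(D^{-1}n,n). \tag{6}$$

Introduce five vector functions with nonnegative components,

$$\chi_0=\big(\tfrac\gamma2(1-\rho)^2,\ 1-\rho,\ \gamma(1-\rho)\big),\qquad \chi_1=(\rho,0,0),$$

$$\psi_1=(1-\rho,0,0),\qquad \psi_2=\big(\tfrac\gamma2\rho(1-\rho),\ \rho,\ \gamma\rho\big),\qquad \psi_3=(0,0,\sqrt\gamma).$$

Let $[F,\tilde F]=K\operatorname{Re}\sum_j\langle w_jF_j\overline{\tilde F_j}\rangle$, and let $KG$ be the Gram matrix of the five functions in this pairing. Finite parts occur only in $G_{\chi_0\chi_0}$ and $G_{\chi_1\chi_1}$. All other entries are nonnegative.

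For $F=h_0\chi_0+h_1\chi_1+\sum c_j\psi_j$, let $J$ be the matrix of the form $-2h_0h_1+2c_1c_2+c_3^2$. Define

$$\mathsf W(p)=pJ-G.$$

Let $r$ be the spectral radius of the nonnegative matrix $J_\psi G_{\psi\psi}$, where subscripts denote blocks. As $t$ increases from zero, $J_\psi-tG_{\psi\psi}$ is nonincreasing and starts with signature $(2,1)$. By the Perron–Frobenius theorem, it first becomes singular at $t=1/r$. Interlacing and a Schur complement therefore show that, for $p>0$, the matrix $\mathsf W(p)$ has four positive eigenvalues exactly when

$$p>r,\qquad \mathsf M(p):=-p\begin{pmatrix}0&1\\1&0\end{pmatrix}-G_{\chi\chi}-\sum_{j\ge0}\frac{G_{\chi\psi}(J_\psi G_{\psi\psi})^jJ_\psi G_{\psi\chi}}{p^{j+1}}>0. \tag{7}$$

**Lemma 2.** *If $\mathsf W(p)$ has four positive eigenvalues for some $p>0$, then for every $\alpha\in(0,\pi)$ the form $\mathcal Q_\Omega$ has index at most one at*

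$$\Omega=R\sin\alpha,\qquad R=1/(pK).$$

The proof resembles that of a diamagnetic inequality: on this curve, $\alpha$ enters a nonnegative kernel only through phases.

*Proof. Step 1: reduction to a half period.* The antilinear involution $(U,V,z)(y)\mapsto(-\bar U,\bar V,\bar z)(-y)$ preserves (5) and (6). The index therefore equals that of the real form on its fixed vectors. These are functions on $[0,K]$ with

$$U(0)\in i\mathbb R,\quad V(0)\in\mathbb R,\quad U(K)\in e^{i\alpha}\mathbb R,\quad V(K)\in ie^{i\alpha}\mathbb R.$$

From now on we integrate over $[0,K]$ only.

For a complex quantity $\xi$, put $\xi^{(0)}=\operatorname{Re}\xi$ and $\xi^{(1)}=\operatorname{Re}(e^{-i\alpha}\xi)$. Then

$$i\Omega\xi=R\big(-\xi^{(1)}+e^{i\alpha}\xi^{(0)}\big). \tag{8}$$

The boundary conditions include $a^{(0)}(0)=b^{(1)}(K)=0$. Also $D^{-1}n$ is real at $0$ and lies in $e^{i\alpha}\mathbb R$ at $K$, so

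$$\sin\alpha\;D^{-1}n=\int_y^Kn^{(1)}+e^{i\alpha}\int_0^yn^{(0)}.$$

The last two terms of (6) thus equal

$$-2R\Big\{\int\big(b^{(0)}a^{(1)}-a^{(0)}b^{(1)}\big)d\rho+\gamma\iint_{y<\tilde y}n^{(0)}(y)\,n^{(1)}(\tilde y)\Big\}. \tag{9}$$

*Step 2: a nonnegative kernel.* Let $\tilde\rho=\rho(\tilde y)$, $d=(\tilde\rho-\rho)_+$ and $\Gamma=(1-\rho)\tilde\rho-d$. The function $\Gamma$ is the Dirichlet Green function of $-\partial_\rho^2$ on $[0,1]$. Define

$$\mathcal K(y,\tilde y)=\begin{pmatrix}\frac\gamma2[(1-\rho)^2\tilde\rho-d^2]&d&\gamma d\\ \Gamma&0&0\\ \gamma\Gamma&0&\gamma\mathbf 1_{y<\tilde y}\end{pmatrix},\qquad (\mathcal KF)_i=\sum_j\int_0^K\mathcal K_{ij}w_jF_j\,d\tilde y.$$

We have

$$0\le d\le(1-\rho)\tilde\rho,\qquad 0\le\Gamma\le\rho(1-\tilde\rho),\qquad 0\le(1-\rho)^2\tilde\rho-d^2\le2(1-\rho)(1-\tilde\rho).$$

So all entries are nonnegative, and $w_i(y)\mathcal K_{ij}w_j(\tilde y)$ is bounded.

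Let $\mathcal H$ be the $L^2$ space with weights $w_j$. Adding the transposed kernel shows that $T=\mathcal K+\mathcal K^*$ has kernel $\psi_1\otimes\psi_2+\psi_2\otimes\psi_1+\psi_3\otimes\psi_3$. Hence $\|T\|=Kr$ on $\mathcal H$. The real-linear operator

$$T_\alpha F=\mathcal KF^{(1)}+e^{i\alpha}\mathcal K^*F^{(0)}$$

satisfies, componentwise,

$$|T_\alpha F|\le T|F|. \tag{10}$$

By (7), $R\|T_\alpha\|<1$.

*Step 3: the subspace $\mathcal D=\{V(0)=U(K)=0\}$.* Define the fluxes

$$F=(H,M,N)=(\varphi_1^2a',\ \varphi_2^2b',\ z/w_3).$$

On $\mathcal D$, Hardy's inequality gives $F\in\mathcal H$, and the first three terms of (6) sum to $[F,F]$. For smooth elements of $\mathcal D$, integration by parts gives

$$\begin{aligned}I_0&:=\int b^{(0)}d\rho+\gamma\int(1-\rho)n^{(0)}dy=b^{(0)}(0)+[\chi_0,F^{(0)}],\\ I_1&:=\int a^{(1)}d\rho=a^{(1)}(K)-[\chi_1,F^{(1)}].\end{aligned} \tag{11}$$

In (9), express $a^{(0)},b^{(0)}$ by integrating their derivatives from $0$, and $a^{(1)},b^{(1)}$ by integrating from $K$. The braces become $I_0I_1+[F^{(0)},\mathcal KF^{(1)}]$. By density,

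$$\mathcal Q_\Omega=[F,(1-RT_\alpha)F]-2RI_0I_1\qquad\text{on }\mathcal D.$$

This form is positive definite on the hyperplane $I_0+I_1=0$. It has a negative direction with $a,b$ constant and $z=0$. It is therefore nondegenerate with index one.

By the Fredholm alternative, $\mathcal D$ has a two-dimensional $\mathcal Q_\Omega$-orthogonal complement. It remains to show that the form is nonnegative there.

*Step 4: the complement.* Its elements solve the Euler–Lagrange equations, so $U,V,z$ are smooth on $[0,K]$, and

$$H'=-(i\Omega b+N)\rho',\quad M'=i\Omega a\rho',\quad N'=\gamma M'+i\Omega\gamma w_3N,\quad a'=w_1H,\quad b'=w_2M. \tag{12}$$

The imposed and natural boundary conditions give $F(0)\in\mathbb R^3$ and $F(K)\in e^{i\alpha}\mathbb R^3$. Write $M(0)=h_0$ and $H(K)=e^{i\alpha}h_1$.

Decompose $F=F_{(0)}+e^{i\alpha}F_{(1)}$ with both parts real. Then $F_{(0)}(K)=F_{(1)}(0)=0$, and (8) splits (12) into

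$$\partial_\rho M_{(0)}=-Ra^{(1)},\quad (N_{(0)}-\gamma M_{(0)})'=-R\gamma w_3N^{(1)},\quad \partial_\rho H_{(0)}=Rb^{(1)}-N_{(0)},$$

$$\partial_\rho M_{(1)}=Ra^{(0)},\quad (N_{(1)}-\gamma M_{(1)})'=R\gamma w_3N^{(0)},\quad \partial_\rho H_{(1)}=-Rb^{(0)}-N_{(1)}.$$

Solve each line from left to right, using $\Gamma$ for $M_{(0)}$ and $H_{(1)}$. The result is $F_{(0)}=h_0\chi_0+R\mathcal KF^{(1)}$ and $F_{(1)}=h_1\chi_1+R\mathcal K^*F^{(0)}$. Hence

$$F=\sum_{j\ge0}R^jT_\alpha^j\chi,\qquad \chi=h_0\chi_0+e^{i\alpha}h_1\chi_1. \tag{13}$$

Integrating the equations for $M_{(0)}$ and $H_{(1)}$ gives $h_0=RI_1$ and $h_1=-RI_0$.

Now $b$ may have a simple pole at $0$, and $a$ one at $K$. Formulas (11) remain true with finite parts, where $b^{(0)}(0)$ and $a^{(1)}(K)$ denote constant Laurent coefficients. Since $\varphi_2$ is odd about $0$ and $\varphi_1$ is odd about $K$, Green's formula gives

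$$\mathcal Q_\Omega=\operatorname{Re}\big(U'\bar U(K)-V'\bar V(0)\big)=h_0b^{(0)}(0)-h_1a^{(1)}(K)=-\frac{2h_0h_1}{R}-[\chi,F].$$

The kernel bounds of Step 2 allow us to insert (13) term by term. The two finite-part terms do not depend on $\alpha$ or on the signs of $h_0,h_1$. Every other term is bounded by taking absolute values and using (10). Therefore

$$\mathcal Q_\Omega\ge K\,(|h_0|,|h_1|)\,\mathsf M(p)\,(|h_0|,|h_1|)^{\mathsf T}\ge0.\qquad∎$$

## IV. Stability and modulational instability for $\sigma c>0$

### A. Stable dnoidal waves

**Theorem 1.** *A dnoidal wave of any modulus is stable if*

$$g<-2,\qquad \frac4{|g|-2}+\frac{v^2}{g^2k'^2}\le1. \tag{14}$$

*Proof.* Take $\varphi_1=\operatorname{cn}$ and $\gamma=0$ in (6), and put $\delta_1=1+k^2Y^2/k'^2$. The relevant functions are $H=c_1(1-\rho)+h_1\rho$ and $M=h_0(1-\rho)+c_2\rho$. By (3), the form of $\mathsf W(p)$ is

$$pc_3^2+\frac{\delta_1h_1^2-\langle H\rangle^2}{Y}+\frac{\delta h_0^2-\langle M\rangle^2}{X}+2p\Big(\frac{\langle H\rangle\langle M\rangle}{XY}-\frac{\langle H\rangle h_0}{X}-\frac{\langle M\rangle h_1}{Y}\Big).$$

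Choose $p=\sqrt{\delta_1}>1$. Completing the three positive squares in $c_3,h_0,h_1$ leaves

$$\frac1{XY}\Big[2p\langle H\rangle\langle M\rangle-\Big(X+\frac{\delta_1Y}{\delta}\Big)\langle H\rangle^2-\langle M\rangle^2\Big].$$

This form is indefinite, because

$$\delta_1-X-\frac{\delta_1Y}\delta=\frac{k^2XY\Theta}{k'^2\delta}>0.$$

So Lemma 2 applies, with $0<\Omega<\alpha/K$.

Let $u,U$ have multiplier $e^{2i\alpha}$. Evaluate (6) on the triple $(u\operatorname{cn}-U\operatorname{sn},\ -u\operatorname{sn}-U\operatorname{cn},\ 0)$. Using $(\operatorname{cn},\operatorname{sn})'=f(-\operatorname{sn},\operatorname{cn})$ with $f=\operatorname{dn}$, and integrating by parts once, we obtain

$$\|u'\|^2-4\operatorname{Re}(u'+i\Omega u,fU)+(L_-U,U).$$

Minimizing over $u$ shows that

$$(L_-U,U)-4\|(1+\Omega D^{-1})fU\|^2 \tag{15}$$

has index at most one.

Return to $Q_\omega$, with $s=2|g|$, and choose $\nu=2\Omega/|g|$. The eigenvalues of $D$ are $q\in(\alpha+\pi\mathbb Z)/K$, and they satisfy

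$$0<\frac q{q-\nu}\le\frac{|g|}{|g|-2}.$$

For fixed $U$, the form $Q_\omega$ is therefore strictly convex in $(V,W)$. Its minimum is

$$(L_-U,U)-4\|fU\|^2-4|g|\nu\big((D-\nu)^{-1}fU,fU\big)-\omega^2(L_-^{-1}U,U). \tag{16}$$

Since $L_-=f^{-1}Df^2Df^{-1}$ and $f\ge k'$, we have $(L_-^{-1}U,U)\le k'^{-2}\|D^{-1}fU\|^2$. Condition (14) gives

$$4+\frac{4|g|\nu}{q-\nu}+\frac{v^2\nu^2}{k'^2q^2}\le4+\frac{8\Omega}q+\frac{\nu^2}{q^2}\Big(\frac{4g^2}{|g|-2}+\frac{v^2}{k'^2}\Big)\le4\Big(1+\frac\Omega q\Big)^2.$$

Thus (16) dominates (15), and Lemma 1 applies. ∎

For the values $\sigma=-1$, $\beta=0.9$, $m=1$ used in [7], Theorem 1 covers $-10/9<c\le-0.94$ for all $k\le0.8$. It does not reach the numerical example $c=-0.54$ of that paper.

For large $|g|$ and small $k$, condition (14) approaches $v\le|g|$, and this cannot be improved. At $k=0$, the phase velocities $w$ of long perturbations solve $(w^2+4)(w+v)=4|g|w$. For $v\ge|g|>1$ this cubic has only one real root, and the resulting instability persists for small $k$.

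### B. The critical speed of snoidal waves

Here $g>0$. Put $\epsilon=2g/v$ and $\Lambda=2\epsilon p/(pv-2)$, and define a symmetric $2\times2$ matrix $\Phi(p)$ by

$$\begin{aligned}
\Phi_{11}&=\tau-\frac{k'^4Xp^2}{\delta}+\frac{\epsilon k'^2\Theta p}{\delta}+\epsilon^2\Big(\frac{Y\mathcal E}{\delta}-\frac\tau3\Big)-\frac{2\epsilon}{v}\Big(\frac\tau3-Y\mathcal E\Big)-k^2\Lambda Y^2,\\
\Phi_{12}&=\mathcal E\Big(\frac{k'^2p^2}{\delta}-1\Big)+\frac{\epsilon k^2Y^2p}{\delta}+k^2\Lambda Y,\\
\Phi_{22}&=k^2\Big(\frac{\tau p^2}{\delta}-X-\epsilon p-\Lambda\Big).
\end{aligned}\tag{17}$$

**Theorem 2.** *Fix $0<k<1$ and $g>0$. Let $v_*$ be the infimum of those $v>0$ for which $\Phi(p)$ is positive definite for some $p>2/v$. Then:*

1. *$0<v_*<2(1+g)$, and the snoidal wave is stable for every $v\ge v_*$.*
2. *The wave is modulationally unstable for all $v$ in an interval immediately below $v_*$.*
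3. *$v_*\to2(1+g)$ as $k\to0$.*

In the original parameters, $v\ge2(1+g)$ is condition (2).

*Proof. Step 1: reduction to $\Phi$.* The form $Q_\omega$ coincides with (6) when

$$\varphi_1=\operatorname{cn}\operatorname{dn},\quad Z=sz,\quad w_3=2/s,\quad \gamma=s/v=k^2\epsilon,\quad \Omega=\omega/2.$$

A general combination of the five basis functions has

$$M=M_0+\xi\rho,\qquad N=\gamma M+\sqrt\gamma\,c_3,\qquad H=\eta_0+\eta_1\rho-\tfrac12\epsilon\xi\varphi_1^2.$$

Put $M_1=M_0+\xi$ and $\tau_1=\mathcal E+k^2Y$. The form of $J$ is

$$2(\eta_0\xi-\eta_1M_0)-\epsilon M_1(\xi+k^2M_0)+c_3^2.$$

By (3), the form of $G$ is the sum of

$$\begin{aligned}
\langle w_1H^2\rangle&=-\frac{\tau(k^2\eta_0^2+\eta_1^2)+2\tau_1\eta_0\eta_1}{k'^4}-\epsilon\xi(\eta_0+X\eta_1)+\frac{\epsilon^2\tau\xi^2}{12},\\
\langle w_2M^2\rangle&=-\tau\xi^2+2\mathcal E\xi M_1+k^2XM_1^2,\\
\langle w_3N^2\rangle&=\frac2v\big(c_3+\sqrt\gamma(M_1-Y\xi)\big)^2+\frac{2\epsilon}v\Big(\frac\tau3-Y\mathcal E\Big)\xi^2.
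\end{aligned}$$

Since $\tau_1^2-k^2\tau^2=k'^4\delta>0$, the $(\eta_0,\eta_1)$ block of $\mathsf W$ has signature $(1,1)$. The coefficient of $c_3^2$ is $p-2/v$. Eliminating these three variables leaves the matrix (17) in the variables $(\xi,M_1)$.

Also $r\ge G_{\psi_3\psi_3}=2/v$. Hence (7) is equivalent to $p>2/v$ and $\Phi(p)>0$. By Lemmas 1 and 2, this condition implies stability.

*Step 2: the condition holds at $v=2(1+g)$.* Now $2/v=1-\epsilon$ with $0<\epsilon<1$. Take $p=\sqrt\delta/k'>1$, so that $\Lambda\le1-\epsilon$. The parameter $\Lambda$ enters the form as $-k^2\Lambda(M_1-Y\xi)^2$. Replacing it by $1-\epsilon$ therefore gives a matrix $\tilde\Phi\le\Phi$.

From $Y\le\delta<2Y\le1$ and $\mathcal E\ge Y$ we obtain

$$\frac{Y\mathcal E}\delta-\frac\tau3\ge-\frac Y6,\qquad \frac\tau3-Y\mathcal E=k^2\langle(\rho-X)^2\rangle\le Y.$$

Together with $\tau-k'^2X=2Y$, these give

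$$\tilde\Phi_{11}\ge Y\Big(2-\frac\epsilon6-\epsilon(1-\epsilon)-\frac{1-\epsilon}2\Big)>\frac43Y,\qquad 0\le\tilde\Phi_{12}\le k^2Yp,$$

$$\tilde\Phi_{22}\ge k^2(p^2-p)>\frac{k^2}2(p^2-1)=\frac{k^4Y(1+X)p^2}{2\delta}\ge\frac34k^4Yp^2.$$

Thus $\tilde\Phi>0$. The condition is open in $v$, so $v_*<2(1+g)$.

*Step 3: monotonicity.* Increasing $v$ decreases $\gamma$. The entries of $G$ and the radius $r$ are then nonincreasing, and $G_{\chi_0\chi_0}$ decreases strictly. The entries of $\mathsf M(p)$ are nondecreasing, and its off-diagonal entry stays negative. So (7) persists as $v$ increases, and a semidefinite $\mathsf M$ becomes definite.

As $v\to0$ we have $G_{\chi_0\chi_0}\to+\infty$, so $v_*>0$. Stability at $v_*$ itself follows from the openness of instability. This proves part 1.

*Step 4: a nonreal zero of $\det\mathsf W$ implies MI.* We expand the monodromy matrix, as in [11]. Consider (12) for $(H,M,N,\hat a,\hat b)$, where $\hat a=i\Omega a$ and $\hat b=i\Omega b$, on the line $\operatorname{Im}y=K'/2$. Its coefficients are regular there, and for $\Omega\ne0$ it is equivalent to (4).

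At $\Omega=0$ all solutions are periodic, with fluxes spanned by the five basis functions. On these solutions the form $2\hat aH+2\hat bM+N^2/\gamma$ is constant and equals $J$. Its polarization between a general solution and an $\Omega=0$ solution has derivative $i\Omega\sum w_jF_j\tilde F_j$.

The double poles in the Gram integrands have no residues, so averages along the line equal finite-part averages. The monodromy matrix is therefore

$$\mathcal M=I+2iK\Omega JG+O(\Omega^2).$$

Setting $\Omega=\alpha/(pK)$, we find

$$\alpha^{-5}\det(\mathcal M-e^{2i\alpha})\to(2i/p)^5\det(JG-p)\qquad(\alpha\to0).$$

By Hurwitz's theorem, a nonreal zero $p$ gives eigenvalues $\lambda\sim2i\alpha/(pK)$ off the imaginary axis.

*Step 5: sharpness.* Take $v_j\downarrow v_*$ and $p_j$ satisfying (7). Then $2/v_j<p_j\le(G_{\chi_0\chi_0}G_{\chi_1\chi_1})^{1/2}$, so a subsequence converges to some $p_*>0$.

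The $(\chi_0,\chi_0)$ entry of the series in (7) is bounded by $-G_{\chi_0\chi_0}$, so it still converges at $(p_*,v_*)$. All entries of $G_{\chi_0\psi}$ are strictly positive, which forces $p_*>r$. Hence $\mathsf M$ is analytic near $(p_*,v_*)$. At that point it is semidefinite, singular and nonzero, so its trace is positive.

Suppose that $\det\mathsf M$ vanished at a nearby real $p$ with $v<v_*$. Then $\mathsf M$ would be semidefinite there, and Step 3 would give (7) below $v_*$, a contradiction. The zeros near $p_*$, which persist by Hurwitz's theorem, are therefore nonreal. They are zeros of $\det\mathsf W$, and Step 4 proves part 2.

Finally, fix $2<v<2(1+g)$ and put $p=1+k\zeta$. From (17),

$$k^{-2}\det\Phi\to1-\frac{2g}{v-2}-4\zeta^2\qquad(k\to0).$$

The zeros are nonreal. The wave is thus unstable for small $k$, so $v_*>v$. This proves part 3. ∎

### C. Relation to an earlier instability statement

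Theorem 2 of the arXiv version of [6] asserts that every snoidal wave (with $\sigma=1$ and a periodic carrier) has a positive real eigenvalue. This is incompatible with (2).

The argument there finds instability near $\beta=1/c$, which lies outside (2). It then continues in the parameters, claiming that the generalized kernel of the linearized operator $\mathcal{JH}$ always has dimension five.

The proof of that claim, in Section 2.2 of [6], shows that $\mathcal{JH}\Psi=\zeta_1\vec\xi+\zeta_2\vec\eta$ is unsolvable for two specified generalized eigenvectors. To exclude a longer Jordan chain, however, one must also allow an arbitrary element of $\ker\mathcal{JH}$ on the right-hand side. The third kernel vector listed there can cancel the obstruction used, so the continuation is not justified.

## V. High-frequency instability for $\sigma c<0$

For $s<0$, long and short waves of high frequency carry energies of opposite sign. Their resonances cause instability unless a coupling coefficient vanishes [12]. That coefficient is exponentially small, and showing that it is nonzero is the main difficulty, as for Stokes waves [13,14].

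We use the positivity of the Fourier coefficients of elliptic functions, which was exploited for a different purpose in [15]. For snoidal waves we add an analyticity argument of the kind used in [14].

**Theorem 3.** *Let $\sigma c<0$.*

1. *Every dnoidal and every cnoidal wave has unstable eigenvalues with arbitrarily large imaginary part.*
2. *For fixed $k$ and $v$, the snoidal wave is unstable for all but finitely many $g$ in each bounded interval $[-g_0,0)$.*

*Proof.* Put $u_\pm=U\pm iV$ and $P=\operatorname{dn}^2-\mathcal E$. For real constants $l,l'$, problem (4) reads

$$(D^2+l\mp\omega)u_\pm+l'u_\mp=P(4u_\pm+2u_\mp)+fZ,\qquad (\nu-D)Z=|s|\nu f(u_++u_-). \tag{18}$$

Let $h=\pi/K$. The Fourier coefficients are as follows [8].

- $\hat P(0)=0$, and $\hat P(q)=hq/(2\sinh K'q)$ for nonzero $q\in h\mathbb Z$.
- For dn and cn, $\hat f(q)$ is a positive multiple of $\operatorname{sech}K'q$, on $h\mathbb Z$ and $h(\mathbb Z+\frac12)$ respectively.
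- For sn, $\hat f(q)$ is an imaginary multiple of $\operatorname{csch}K'q$ on $h(\mathbb Z+\frac12)$. We absorb a factor $\pm i$ into $Z$.

*Step 1: reduction at a resonance.* There are arbitrarily large $q_1$ such that, with $\omega=q_1^2$ and $q_0=\omega/v$, the difference $q_0-q_1$ is a frequency of $f$ and $\operatorname{dist}(2q_1,h\mathbb Z)\ge h/4$. This is because consecutive solutions of the first condition have spacing $O(1/q_1)$.

Expand $u=(u_+,u_-)$ on the lattice $q_1+h\mathbb Z$ and $Z$ on $q_0+h\mathbb Z$. Let $\omega$, and a common shift $\mu$ of $q_0$ and $q_1$, vary in complex discs of small fixed radius. The estimates below are uniform for bounded $s\le0$.

Prescribe $\xi=\hat u_+(q_1)$ and $\zeta=\hat Z(q_0)$, and set aside the two corresponding equations. Let $\mathsf G_q$ be the inverse of the $2\times2$ block on the left of (18), retaining only the $u_-$ entry at $q=q_1$. Eliminating the other modes of $Z$ gives a kernel $\mathsf N(q,q')$ acting on $\hat u$. These satisfy

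$$\|\mathsf G_q\|\le\frac C{|q^2-\omega|+|\omega|^{1/2}},\qquad \|\mathsf N(q,q')\|\le C\Big(1+\frac{|\nu|}{1+|q-\nu|}\Big)e^{-K'|q-q'|/2}.$$

Hence $\|\mathsf{GN}\|=O(|\omega|^{-1/2})$ on $\ell^1$ and $\ell^\infty$, also with the weight $e^{K'|q-q_0|/4}$. The remaining equations are solved by a Neumann series. For $(\xi,\zeta)=(0,1)$ this gives

$$\sum_qe^{K'|q-q_0|/4}|\hat u(q)|=O(|\nu|^{-2}). \tag{19}$$

The Fourier matrix of (18) is symmetric once its last equation is divided by $|s|\nu$. The two omitted equations therefore become

$$d_1\xi=\kappa\zeta,\qquad d_0\zeta=|s|\nu\kappa\xi,$$

where

$$d_0=\nu-q_0+o(1),\qquad d_1=q_1^2-\omega+l-|s|\langle f^2\rangle+o(1),\qquad \nu\kappa^2=o(1).$$

These functions are analytic in $(\omega,\mu,s)$, including at $s=0$, and real for real arguments. The implicit function theorem, applied to $(d_0,d_1/q_1)$, gives a real common zero $(\omega_*,\mu_*)$ near the centers of the discs. It depends analytically on $s$.

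At $\mu=\mu_*$, Cauchy's estimates turn the eigenvalue equation into

$$-\big(v^{-1}+o(1)\big)(\omega-\omega_*)^2=|s|\nu\kappa^2.$$

It has two roots near $\omega_*$ by Rouché's theorem. If $s\ne0$ and $\kappa_*:=\kappa(\omega_*,\mu_*)\ne0$, neither root is real, and one of them is unstable.

*Step 2: the coupling does not vanish.* Consider dn or cn with $s\le0$, or sn with $s=0$. Take real parameters and $(\xi,\zeta)=(0,1)$. For $q<q_0$, the mode $\hat Z(q_0)$ exerts the forcing $\Sigma(q)(1,1)$, where $0<\Sigma(q)\asymp e^{-K'(q_0-q)}$.

The part of $\mathsf N$ that involves no long-wave mode above $q_0$ is

$$\mathsf N^+(q,q')=\hat P(q-q')\begin{pmatrix}4&2\\2&4\end{pmatrix}+|s|\nu\sum_{q''<q_0}\frac{\hat f(q-q'')\hat f(q''-q')}{\nu-q''}\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$

It obeys the same bound as $\mathsf N$. Its columns lie in the cone $\mathcal C$ of nonnegative vectors whose components differ by at most a factor of two. For large $\omega$ and $q>q_1$, the matrix $\mathsf G_q$ maps $\mathcal C$ into the nonnegative quadrant.

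We need two further bounds:

$$\|\mathsf N^+(q,q')\|\le C\|\mathsf N^+(q_1,q')\|\qquad(q\le q_1<q'), \tag{20}$$

$$\|\mathsf N^+(q,q')\|\le C\nu\ln\nu\;\Sigma(q)\qquad(q_1\le q<q_0\le q'). \tag{21}$$

For (20), the term $\hat P$ and the terms with $q''\ge q_1$ are monotone in $q$. The terms with $q''<q_1$ have $\nu/(\nu-q'')\le2$, and they sum to at most $C\widehat{f^2}(q-q')=C'\hat P(q-q')$.

For (21), each product $\hat f\hat f$ is at most $C\Sigma(q)$, with extra exponential decay when $q''<q$. The harmonic sum gives the logarithm, and $\hat P(q-q')\le C\nu\Sigma(q)$.

On $q<q_0$ we can now write

$$\hat u=\mathsf G(\tilde\Sigma+\mathsf N^+\hat u), \tag{22}$$

where $\tilde\Sigma$ collects the forcing by all modes at or above $q_0$. By (18) and (19), $\sum_{q>q_0}|\hat Z(q)|=O(\nu^{-1})$. Combining this with (19)–(21) gives

$$\tilde\Sigma(q)=\Sigma(q)\big((1,1)+o(1)\big)\quad(q_1\le q<q_0),\qquad \tilde\Sigma(q)=O(\Sigma(q_1))\quad(q<q_1).$$

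Let $u^\circ$ solve (22) restricted to $q_1<q<q_0$, extended by zero. Every term of its Neumann series is nonnegative. Put $\Xi=\tilde\Sigma+\mathsf N^+u^\circ$. Then $\Xi(q_1)$ is a nonzero vector of $\mathcal C$. There is no cancellation in this sum, so (20) gives $|\Xi(q)|\le C|\Xi(q_1)|$ for $q\le q_1$.

The remainder satisfies

$$\hat u-u^\circ=\mathsf G\big(\mathbf 1_{q\le q_1}\Xi+\mathsf N^+(\hat u-u^\circ)\big),$$

so its supremum norm on $q<q_0$ is $O(\omega^{-1/2})|\Xi(q_1)|$. Consequently

$$\kappa=\Xi_+(q_1)+\big(\mathsf N^+(\hat u-u^\circ)\big)_+(q_1)-l'\hat u_-(q_1)=\Xi_+(q_1)\big(1+o(1)\big)>0.$$

Together with Step 1, this proves part 1.

*Step 3: snoidal waves.* Fix one resonance high enough for all $g\in[-g_0,0]$. The function $\kappa_*$ is real analytic on this closed interval, and it is nonzero at $g=0$ by Step 2. It therefore has finitely many zeros, which proves part 2. ∎

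## VI. Conclusion

The following spectral results hold for every elliptic modulus, with perturbations of all periods allowed.

(1) Dnoidal waves with $\sigma c>0$ are stable throughout the region (14). This establishes the existence of the stable regime suggested by the computations of [7].

(2) Snoidal waves with $\sigma c>0$ are stable above a critical speed determined by the matrix (17), and they lose stability there through MI. The bound $|c|\ge2m+|\sigma|/\beta$ suffices for all moduli and is optimal as $k\to0$.

(3) For $\sigma c<0$, all dnoidal and cnoidal waves are unstable, as are snoidal waves outside a discrete set of values of $g$.

The classification for $\sigma c>0$ is not complete. We have not decided the stability of cnoidal waves, of snoidal waves far below the critical speed, or of general dnoidal waves outside (14). Nonlinear stability under perturbations of arbitrary period also remains open.
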